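\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}

\title[The Potts antiferromagnet, one row at a time]{The Potts antiferromagnet
on random graphs,\\ one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coja-Oghlan and Jaafari proved that, for large $k$, the quenched and annealed
free energies of the $k$-state Potts antiferromagnet on the Erd\H os--R\'enyi
graph agree at all temperatures when the average degree is at most
$(2k-1)\ln k-2-k^{-1/2}$. We give a short, self-contained proof. We orient the
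edges and count only colourings in which every colour class emits the same
number of edges. The second moment bound then factorises over the rows of the
overlap matrix, and the usual optimisation over doubly stochastic matrices is
replaced by an elementary inequality for one probability vector. A separate
calculation shows that the theorem holds for every $k\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge3$ and reals $d,\beta>0$, and put $c=1-e^{-\beta}$. For a
multigraph $G$ on $[n]=\{1,\dots,n\}$, the weight of a colouring
$\sigma:[n]\to[k]$ and the partition function of the Potts antiferromagnet are
\[
 w_\sigma=\prod_{uv\in E(G)}\bigl(1-c\,\one\{\sigma(u)=\sigma(v)\}\bigr),
 \qquad Z(G)=\sum_\sigma w_\sigma .
\]
Thus each monochromatic edge costs a factor $e^{-\beta}$. Let $\mathbf G$ be a
uniformly random simple graph on $[n]$ with $m=\lceil dn/2\rceil$ edges. The
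question is for which $d$ and $\beta$
\begin{equation}\label{eq:main}
 \lim_{n\to\infty}\frac1n\E\ln Z(\mathbf G)
 =\lim_{n\to\infty}\frac1n\ln\E Z(\mathbf G)
 =\phi:=\ln k+\frac d2\ln\Bigl(1-\frac ck\Bigr).
\end{equation}

\begin{theorem}[Coja-Oghlan and Jaafari \cite{CJ}]\label{thm:main}
There is $k_0$ such that \eqref{eq:main} holds for all $k\ge k_0$, all
$d\le d_\star:=(2k-1)\ln k-2-k^{-1/2}$ and all $\beta>0$.
\end{theorem}

\subsection*{Previous work}
The second moment method leads to a non-concave maximisation problem over
doubly stochastic $k\times k$ matrices. Achlioptas and Naor \cite{AN} solved a
relaxation of it, and Contucci, Dommers, Giardin\`a and Starr \cite{CDGS}
carried their argument over to the Potts model. This gives \eqref{eq:main} for
all $\beta$ when $d<2(k-1)\ln(k-1)$; see \cite[Theorem 2.3]{CJ}. The relaxation
fails just above that bound, about $\ln k$ short of $d_\star$.

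The proof of Theorem~\ref{thm:main} in \cite{CJ} has three regimes. For small
$d$ it quotes \cite{CDGS}. For larger $d$ and $\beta\le\ln k$ it analyses the
local maxima over stochastic matrices. For larger $d$ and $\beta\ge\ln k$ it
proves expansion properties of a planted model, restricts to ``separable''
colourings, and invokes the matrix optimisation of Coja-Oghlan and Vilenchik
\cite{CV}.

Later work goes further with heavier tools. Coja-Oghlan, Krzakala, Perkins and
Zdeborov\'a \cite{CKPZ} characterised the exact range of validity of
\eqref{eq:main} by a variational problem over distributions on the simplex. At
zero temperature their threshold equals $(2k-1)\ln k-2\ln2+o_k(1)$, by the work
of Bapst et al.\ \cite{BCHRV}, which builds on \cite{CV}. Panchenko \cite{Pan}
recently proved the M\'ezard--Parisi variational formula for the free energy at
all $d$ and $\beta$. We know of no earlier proof of Theorem~\ref{thm:main} that
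is simpler than the original one.

\subsection*{What is new}
For a probability vector $p=(p_1,\dots,p_k)$ write
\[
 H(p)=-\sum_jp_j\ln p_j,\qquad \|p\|^2=\sum_jp_j^2,\qquad
 \chi(p)=k\|p\|^2-1=\frac1k\sum_j(kp_j-1)^2,
\]
with $0\ln0=0$. Theorem~\ref{thm:main} is the combination of the next two
statements.

\begin{proposition}\label{prop:row}
Let $k\ge3$ and $d>0$. Suppose that every probability vector $p$ on $[k]$
satisfies
\begin{equation}\label{eq:row}
 H(p)+\frac d2\ln\Bigl(1+\frac{\chi(p)}{(k-1)^2}\Bigr)\le\ln k .
\end{equation}
Then \eqref{eq:main} holds for all $\beta>0$.
\end{proposition}

\begin{lemma}\label{lem:large}
If $k$ is large enough and $d\le d_\star$, then \eqref{eq:row} holds for all
$p$.
\end{lemma}

They are proved in Sections~\ref{sec:row} and~\ref{sec:large}. The new step is
Proposition~\ref{prop:row}. It removes the matrix optimisation, the planted
model, separability, and all case distinctions on $d$ and $\beta$. Beyond
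calculus, we use only the inequalities of Jensen, Azuma--Hoeffding and
Paley--Zygmund.

The reduction also makes small $k$ accessible. Section~\ref{sec:all}, which is
not needed for Theorem~\ref{thm:main}, proves the following strengthening.

\begin{theorem}\label{thm:all}
For every $k\ge3$, \eqref{eq:main} holds for all $d\le(2k-1-1/k)\ln(k-1)$ and
all $\beta>0$. This range contains all $d\le(2k-1)\ln k-2-(\ln k)/k$. In
particular, Theorem~\ref{thm:main} holds with $k_0=3$.
\end{theorem}

\subsection*{Borrowed ideas}
Balanced colourings and overlap matrices come from \cite{AN}. As in \cite{CJ},
we boost a weak second moment bound by concentration, an idea that goes back to
Frieze \cite{Fri}. Fixing empirical statistics before taking a second moment is
a familiar device (see, e.g., \cite{CDGS,DSS}); our contribution is a choice of
statistic that decouples the rows. For vectors of the form $(x,y,\dots,y)$,
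inequality \eqref{eq:row} also arises in the work of Dani, Moore and Olson
\cite{DMO} on a different model, in which random permutations on the edges make
the overlap one-dimensional.

\section{Reduction to one row: proof of Proposition~\ref{prop:row}}
\label{sec:row}

Let $G^*(n,m)$ be the multigraph whose edges are $m$ independent uniform pairs
$(u_e,v_e)\in[n]^2$, and let $Z^*$ be its partition function. Call $u_e$ the
\emph{tail} of the edge $e$. Adding, deleting or replacing one edge changes
$\ln Z^*$ by at most $\beta$. Hence the Azuma--Hoeffding inequality gives
\begin{equation}\label{eq:azuma}
 \P\bigl(|\ln Z^*-\E\ln Z^*|\ge t\bigr)\le2e^{-t^2/(2\beta^2m)}\qquad(t>0).
\end{equation}
We also use the standard bounds
\begin{equation}\label{eq:multi}
 \binom{N}{Np_1,\dots,Np_k}\le e^{NH(p)},\qquad
 \binom{kN}{N,\dots,N}\ge\frac{k^{kN}}{(kN+1)^k}.
\end{equation}
The first follows by keeping one term in the expansion of
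$(p_1+\dots+p_k)^N=1$. The second holds because the central multinomial
coefficient is the largest. In this section $k,d,\beta$ are fixed and
$n\to\infty$.

\subsection*{Step 1: the second moment}
In this step take $n=kN$ and $m=kM$, where $N$ is an integer and
$M=\lfloor dN/2\rfloor$. Let $\cB$ be the set of colourings in which every
colour class has exactly $N$ vertices. For $\sigma\in\cB$ define the event
\[
 A_\sigma=\{\text{for each colour $i$, exactly $M$ edges $e$ have }
 \sigma(u_e)=i\},
\]
and put
\[
 X=\sum_{\sigma\in\cB}w_\sigma\one_{A_\sigma}\le Z^*,\qquad
 \mu=k^n(1-c/k)^m=e^{n\phi+O(1)} .
\]

Fix $\sigma\in\cB$ and condition on the tail colours $(\sigma(u_e))_{e\le m}$,
which determine whether $A_\sigma$ occurs. The edges remain independent. For an
edge $(u,v)$ with tail colour $i$, the vertex $u$ is uniform in
$\sigma^{-1}(i)$, while $v$ is uniform in $[n]$ and independent of $u$. In
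particular $\sigma(u)=\sigma(v)$ with probability $1/k$. By the second bound in
\eqref{eq:multi}, applied to both $|\cB|$ and $\P(A_\sigma)$,
\begin{equation}\label{eq:first}
 \E X=\sum_{\sigma\in\cB}\P(A_\sigma)(1-c/k)^m\ge\frac{\mu}{(n+1)^k(m+1)^k}.
\end{equation}

Now take a second colouring $\tau\in\cB$, and define the overlap matrix by
$\rho_{ij}=|\sigma^{-1}(i)\cap\tau^{-1}(j)|/N$. Its rows $\rho_1,\dots,\rho_k$
are probability vectors. Under the same conditioning, an edge with tail colour
$i$ is monochromatic under $\tau$ with probability $1/k$. It is monochromatic
under both $\sigma$ and $\tau$ with probability
$\sum_j\rho_{ij}\cdot\rho_{ij}/k$. So its factor in $w_\sigma w_\tau$ has mean
\[
 1-\frac{2c}k+\frac{c^2\|\rho_i\|^2}k
 =\Bigl(1-\frac ck\Bigr)^2\Bigl(1+\frac{c^2\chi(\rho_i)}{(k-c)^2}\Bigr)
 \le\Bigl(1-\frac ck\Bigr)^2\Bigl(1+\frac{\chi(\rho_i)}{(k-1)^2}\Bigr).
\]
This depends only on row $i$, and on $A_\sigma$ there are exactly $M$ such
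edges for each $i$. Using $M\le dN/2$ and applying \eqref{eq:row} to each row,
we get
\[
 \E[w_\sigma w_\tau\one_{A_\sigma}]
 \le\Bigl(1-\frac ck\Bigr)^{2m}\prod_{i=1}^k
      \Bigl(1+\frac{\chi(\rho_i)}{(k-1)^2}\Bigr)^{M}
 \le\Bigl(1-\frac ck\Bigr)^{2m}k^n\prod_{i=1}^ke^{-NH(\rho_i)} .
\]
Given $\sigma$ and $\rho$, there are at most $\prod_ie^{NH(\rho_i)}$ choices of
$\tau$, by the first bound in \eqref{eq:multi}. There are at most $k^n$ choices
of $\sigma$ and at most $(n+1)^{k^2}$ choices of $\rho$. Therefore
\begin{equation}\label{eq:second}
 \E X^2\le\sum_{\sigma,\tau\in\cB}\E[w_\sigma w_\tau\one_{A_\sigma}]
 \le(n+1)^{k^2}\mu^2 .
\end{equation}

By \eqref{eq:first}, \eqref{eq:second} and the Paley--Zygmund inequality,
\[
 \P\bigl(Z^*\ge\tfrac12\E X\bigr)\ge\P\bigl(X\ge\tfrac12\E X\bigr)
 \ge\frac{(\E X)^2}{4\,\E X^2}\ge n^{-O(1)} .
\]
For large $n$ this exceeds the right side of \eqref{eq:azuma} at $t=n^{2/3}$.
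Hence $\E\ln Z^*\ge\ln(\frac12\E X)-n^{2/3}$, and \eqref{eq:first} gives
\begin{equation}\label{eq:lower}
 \E\ln Z^*\ge n\phi-o(n).
\end{equation}

\subsection*{Step 2: general $n$}
Let $n$ be arbitrary and $m=\lceil dn/2\rceil$. Put $N=\lfloor n/k\rfloor$ and
$M=\lfloor dN/2\rfloor$. In $G^*(n,m)$, delete the last $m-kM=O(1)$ edges.
Replace each remaining edge outside $[kN]^2$ by a fresh uniform element of
$[kN]^2$; the expected number of replacements is at most $2km/n=O(1)$. Finally,
delete the now isolated vertices beyond $kN$, which can only decrease the
partition function. The result is distributed as $G^*(kN,kM)$. So
\eqref{eq:lower} holds for $G^*(n,m)$ as well.

\subsection*{Step 3: simple graphs}
Let $S$ be the event that $G^*(n,m)$, with orientations ignored, has no loops
or repeated edges. Given $S$, it is distributed as $\mathbf G$, and
\[
 \P(S)=\prod_{j=0}^{m-1}\Bigl(1-\frac{n+2j}{n^2}\Bigr)
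 \longrightarrow e^{-d/2-d^2/4}>0 .
\]
By \eqref{eq:azuma},
$|\E\ln Z(\mathbf G)-\E\ln Z^*|\le\E|\ln Z^*-\E\ln Z^*|/\P(S)=O(\sqrt n)$.
Moreover, in $G^*(n,m)$ a colouring $\sigma$ with colour frequencies $p$ has
$\E w_\sigma=(1-c\|p\|^2)^m\le(1-c/k)^m$. Hence
$\E Z(\mathbf G)\le\E Z^*/\P(S)=O(e^{n\phi})$. Together with \eqref{eq:lower}
and Jensen's inequality, these bounds give
\[
 n\phi-o(n)\le\E\ln Z(\mathbf G)\le\ln\E Z(\mathbf G)\le n\phi+O(1),
\]
which proves \eqref{eq:main}.\qed

\section{The one-row inequality: proof of Lemma~\ref{lem:large}}
\label{sec:large}

In this section asymptotic notation refers to $k\to\infty$ and is uniform in
$p$. The left side of \eqref{eq:row} is nondecreasing in $d$, so we may take
$d=d_\star$. Put
\[
 L=\ln k,\qquad a=d_\star/2=(k-\tfrac12)L-1-\tfrac12k^{-1/2}.
\]
Then $(k-1)L\le a\le kL$ for large $k$. By Taylor's formula, for $x\ge0$,
\begin{equation}\label{eq:psi}
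 \psi(x):=x\ln x-x+1=(x-1)^2\int_0^1\frac{1-t}{1-t+tx}\,dt\ \ge0 .
\end{equation}

\subsection*{Case 1: all $p_j\le2/3$}
Let $K=2k/3$. The integral in \eqref{eq:psi} decreases in $x$, so for $x\le K$
it is at least $\psi(K)/(K-1)^2\ge(\ln K-1)/K$. Hence
\[
 L-H(p)=\frac1k\sum_j\psi(kp_j)\ge\frac{\ln K-1}K\,\chi(p)
 =\Bigl(\frac32+o(1)\Bigr)\frac Lk\,\chi(p).
\]
The second term in \eqref{eq:row} is at most
$a\chi(p)/(k-1)^2=(1+o(1))\frac Lk\chi(p)$. So \eqref{eq:row} holds for large
$k$.

\subsection*{Case 2: some $p_j=1-y$ with $0\le y<1/3$}
The other entries sum to $y$, so
\[
 H(p)\le-(1-y)\ln(1-y)+y\ln\frac{k-1}y\le y(1+L-\ln y),
 \qquad 1-\|p\|^2\ge2y(1-y).
\]
Since $a\ge(k-1)L$, the second term in \eqref{eq:row} satisfies
\[
 a\ln\Bigl(1+\frac{\chi(p)}{(k-1)^2}\Bigr)
 =a\ln\frac k{k-1}+a\ln\Bigl(1-\frac{1-\|p\|^2}{k-1}\Bigr)
 \le a\ln\frac k{k-1}-2Ly(1-y).
\]
Thus the left side of \eqref{eq:row} is at most
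\begin{equation}\label{eq:case2}
 a\ln\frac k{k-1}+y\,g(y),\qquad\text{where } g(y)=1-\ln(ky)+2Ly
\end{equation}
and $y\,g(y)$ is read as $0$ at $y=0$.

The function $g$ is convex. For large $k$, both $g(3/k)=1-\ln3+6L/k$ and
$g(1/3)=1+\ln3-L/3$ are negative, so $g<0$ on $[3/k,1/3]$. For $y\le3/k$,
\[
 y\,g(y)=\frac{1-\psi(ky)}k+2Ly^2\le\frac1k+\frac{18L}{k^2},
\]
so this upper bound holds for all $y\in[0,1/3]$. Finally,
$\ln\frac k{k-1}=\frac1k+\frac1{2k^2}+O(k^{-3})$ gives
\[
 a\ln\frac k{k-1}=L-\frac1k-\frac1{2k^{3/2}}+O\Bigl(\frac L{k^2}\Bigr).
\]
Hence \eqref{eq:case2} is at most $L-\frac12k^{-3/2}+O(L/k^2)$, which is less
than $L$ for large $k$.\qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Without the events $A_\sigma$, the second moment calculation produces the left
side of
\[
 \ln\Bigl(1+\frac1k\sum_i\frac{\chi(\rho_i)}{(k-1)^2}\Bigr)
 \ \ge\ \frac1k\sum_i\ln\Bigl(1+\frac{\chi(\rho_i)}{(k-1)^2}\Bigr).
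\]
With them it produces the right side, at only a polynomial cost in the first
moment. The relaxation of \cite{AN} is defeated by matrices that mix
concentrated rows with uniform rows \cite[Section 2.3]{CV}, and for these the
inequality is strict. The two sides agree on circulant matrices, which are
doubly stochastic. So \eqref{eq:row} is a \emph{necessary} condition for the
flat matrix to be a maximiser in the doubly stochastic problem of \cite{AN}.
Proposition~\ref{prop:row} says that this necessary condition already implies
\eqref{eq:main}.
\end{remark}

\section{Supplement: every $k\ge3$}\label{sec:all}

We prove Theorem~\ref{thm:all}. Put $q=k-1$ and $\ell=\ln q$, and let
$0<d\le(2k-1-1/k)\ell$. By Proposition~\ref{prop:row}, it suffices to check
\eqref{eq:row} at a vector $p$ that maximises its left side.

\subsection*{The shape of a maximiser}
This step is standard for the mean-field Potts model (cf.\ \cite{EW,AN}). Write
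the left side of \eqref{eq:row} as $H(p)+\Phi(\|p\|^2)$, and let
$\gamma=2\Phi'(\|p\|^2)>0$. All entries of $p$ are positive, because $-x\ln x$
has infinite slope at $0$. By Lagrange's condition, $\gamma p_j-\ln p_j$ does
not depend on $j$. The function $\gamma x-\ln x$ is strictly monotone on each
side of $1/\gamma$. So all entries that are at most $1/\gamma$ are equal, and
so are all entries above $1/\gamma$.

If two entries had a common value $x>1/\gamma$, replacing them by
$x\pm\varepsilon$ would increase the objective by
$(\gamma-1/x)\varepsilon^2+O(\varepsilon^3)$, which is positive for small
$\varepsilon$. So at most one entry exceeds $1/\gamma$. Up to order, therefore,
\[
 p=\frac1k(1+qt,\,1-t,\dots,1-t)\quad\text{for some }t\in[0,1].
\]
Then $\chi(p)=qt^2$, and we must show that
\begin{equation}\label{eq:goal}
 D:=\ln k-H(p)\ge\frac d2\ln\Bigl(1+\frac{t^2}q\Bigr).
\end{equation}

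\subsection*{A lower bound for $D$}
We add a quartic term to the refined Pinsker inequality of Ordentlich and
Weinberger \cite{OW}. Put $v=2p_1-1$, $b=1-2/k$ and
\[
 \Psi(z)=\sum_{j\ge1}\frac{z^j}{2j(2j-1)},\qquad\text{so that}\qquad
 \Psi'(b^2)=\frac1{4b}\ln\frac{1+b}{1-b}=\frac\ell{4b}.
\]
The power series of the binary entropy gives
$H(p)=\ln2-\Psi(v^2)+(1-v)\ell/2$. Since $D=0$ when $v=-b$, we have
\[
 D=\Psi(v^2)-\Psi(b^2)+\frac\ell2(v+b).
\]
For $y,z\ge0$ and $j\ge2$,
\[
 y^j-z^j-jz^{j-1}(y-z)=(y-z)^2\sum_{i=1}^{j-1}i\,z^{i-1}y^{j-1-i}
 \ge(j-1)z^{j-2}(y-z)^2 .
\]
Also $\frac{j-1}{2j(2j-1)}\ge\frac16\cdot\frac1{2(2j-3)}$, because
$2(j-1)\ge j$ and $3(2j-3)\ge2j-1$. Since
$\sum_{j\ge2}\frac{z^{j-2}}{2(2j-3)}=\Psi'(z)$, summing over $j$ gives
\[
 \Psi(y)-\Psi(z)\ge\Psi'(z)\Bigl[(y-z)+\frac{(y-z)^2}6\Bigr]
 \qquad(0\le y\le1,\ 0\le z<1).
\]
Taking $y=v^2$ and $z=b^2$, we obtain
\[
 D\ge\frac\ell{4b}(v+b)^2\Bigl[1+\frac{(b-v)^2}6\Bigr].
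\]
Put $s=1-1/q$ and $r=s(s-t)$. We have $v+b=2qt/k$, $b-v=2q(s-t)/k$ and
$q/k\ge s$. Hence
\begin{equation}\label{eq:D}
 D\ge\frac{q^2\ell}{q^2-1}\,t^2\Bigl(1+\frac23r^2\Bigr).
\end{equation}

\subsection*{Conclusion}
For $z\ge0$ we have $\ln(1+z)\le z/\sqrt{1+z}$ and
$\sqrt{1+z}\ge1+z/2-z^2/8$. Thus
\begin{equation}\label{eq:W}
 t^2\ge W\ln\Bigl(1+\frac{t^2}q\Bigr),\qquad\text{where }
 W=q\sqrt{1+t^2/q}\ge q+\frac{t^2}2-\frac1{8q}.
\end{equation}
Using also $W\ge q$ and $t^2/2\ge s^2/2-r$, and then minimising over $r$, we
get
\[
 W\Bigl(1+\frac23r^2\Bigr)\ge q+\frac{s^2}2-\frac1{8q}-r+\frac{2q}3r^2
 \ge q+\frac{s^2}2-\frac1{2q}.
\]
By \eqref{eq:D} and \eqref{eq:W}, inequality \eqref{eq:goal} therefore holds
whenever
\[
 d\le\frac{q^2\ell}{q^2-1}\Bigl(2q+s^2-\frac1q\Bigr)
 =\Bigl(2k-1-\frac{q-2}{q^2-1}\Bigr)\ell .
\]
Our $d$ satisfies this because $(q-2)/(q^2-1)\le1/k$. This proves the first
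assertion of Theorem~\ref{thm:all}.

Finally, $\ln(k/q)\le1/\sqrt{kq}$ and $(2k-1-1/k)^2=4kq-3+2/k+1/k^2\le4kq$. So
$(2k-1-1/k)\ln(k/q)\le2$, and
\[
 \Bigl(2k-1-\frac1k\Bigr)\ln(k-1)\ge(2k-1)\ln k-2-\frac{\ln k}k\ge d_\star,
\]
where the last step uses $\ln k\le\sqrt k$.\qed

\end{document}
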